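# A short proof of the description of $U_q[osp(2n+1/2m)]$ via deformed Green generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Palev's theorem that $U_q[osp(2n+1/2m)]$ is presented by $m$ pairs of deformed parabosons and $n$ pairs of deformed parafermions. A $q$-commutator with a suitable annihilation operator can be inverted, and it turns Serre relations into triple relations. One computation therefore proves both directions of the theorem.

## 1. Introduction

In this note we reprove the theorem of Palev$^{1}$ that the Chevalley relations (1), (2) of $U_q[osp(2n+1/2m)]$ can be replaced by the relations (3) among deformed Green generators.

Green's$^{2}$ para-Fermi operators generate $so(2n+1)$,$^{3,4}$ his para-Bose operators generate $osp(1/2m)$,$^{5}$ and a suitable mixed system generates $osp(2n+1/2m)$.$^{6}$ The two pure cases were deformed in Refs. 7–10 and revisited by $R$-matrix methods in Ref. 11. For the deformed mixed case the only proof known to us is that of Ref. 1. It derives each set of relations from the other by separate case-by-case calculations.

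Our proof rests on one observation. If a weight vector $u$ supercommutes with $a_j^+$, then it can be recovered from its $q$-commutator with $a_j^-$, provided its $H_j$-weight is $\pm1$ or $\pm2$ (Proposition 1). Applied to a Serre polynomial, this $q$-commutator gives a triple relation. The relations thus match one by one, and each match is an equivalence (Proposition 2). A second two-way identity matches the Cartan–Kac relations with the bilinear Green relations (Proposition 3). We use neither the undeformed theorem, nor a PBW basis, nor the Hopf structure.

The change of generators and the mixed relations (A)–(C) below are Palev's. So are two instances of Proposition 1: he uses it to obtain his Eq. (23a), and to derive the additional Serre relation in step 8 of his Proposition 6. What we add is its use as a reversible test for the Serre relations in general. The weight-dependent bracket and the anti-involution are standard tools;$^{12,13}$ the latter is applied to parastatistics in Ref. 11.

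Sect. 2 contains the three propositions and derives the Green relations from the Chevalley relations. Sect. 3 reads the same propositions backwards and ends with the theorem.

We use the following notation.

- $m,n\ge1$, $N=m+n$, $q=e^h\in\mathbf C[[h]]$, and $\bar t=t^{-1}$.
- $[z]=(q^z-q^{-z})/(q-\bar q)\in\mathbf C[z][[h]]$. Note that $[2]=q+\bar q$ is invertible.
- $p_i=1$ for $i\le m$ and $p_i=0$ for $i>m$; $\sigma_i=(-1)^{p_i}$ and $q_i=q^{\sigma_{i+1}}$.
- $[u,v]_t=uv-tvu$, $\ [\![u,v]\!]_t=uv-(-1)^{\deg u\deg v}tvu$, $\ \{u,v\}=uv+vu$. A subscript $t=1$ is omitted.
- Weights are integer combinations of $\varepsilon_1,\dots,\varepsilon_N$, with form $(\varepsilon_i,\varepsilon_j)=-\sigma_i\delta_{ij}$ and additive parity $p(\varepsilon_i)=p_i$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, where $\varepsilon_{N+1}=0$.
- For commuting even elements $H_1,\dots,H_N$ we put $L_i=q^{H_i}$, $h_i=H_i-H_{i+1}$ (with $H_{N+1}=0$), $k_i=q^{h_i}$, and $H_\lambda=\sum\lambda_iH_i$ for $\lambda=\sum\lambda_i\varepsilon_i$.

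An element $u$ has *weight* $\mu$ if it has parity $p(\mu)$ and $[H_i,u]=(\varepsilon_i,\mu)u$ for all $i$. For $u,v$ of weights $\mu,\nu$ set
$$\chi(u,v)=(-1)^{p(\mu)p(\nu)}q^{(\mu,\nu)},\qquad \langle u,v\rangle=uv-\chi(u,v)\,vu .$$

Three elementary identities will be needed.

*Id(1):* For commuting $a,c$ one has $[a-c]=q^c[a]-q^a[c]$. Hence, for $u$ of weight $\mu$,
$$u[H_\lambda]-q^{(\lambda,\mu)}[H_\lambda]u=-[(\lambda,\mu)]\,q^{H_\lambda}u .$$

*Id(2):* The Leibniz rules
$$\langle w,uv\rangle=\langle w,u\rangle v+\chi(w,u)\,u\langle w,v\rangle,\qquad \langle uv,w\rangle=u\langle v,w\rangle+\chi(v,w)\langle u,w\rangle v$$
hold. So do their usual analogues for $[\![\ ,\ ]\!]$.

*Id(3):* If $\langle u,w\rangle=0$, then $\langle\langle u,v\rangle,w\rangle=\langle u,\langle v,w\rangle\rangle$. This follows from the second rule in *Id(2)*.

## 2. The two sets of generators and their mixed relations

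An algebra given by generators and relations means the $h$-adically completed free unital $\mathbf C[[h]]$-algebra modulo the closed ideal of the relations. A relation is omitted when one of its indices lies outside $1,\dots,N$.

**Definition 1.** *The superalgebra $U=U_q[osp(2n+1/2m)]$ has generators $h_i,e_i,f_i$, of which only $e_m,f_m$ are odd. They obey the Cartan–Kac relations*
$$[h_i,h_j]=0,\quad [h_i,e_j]=(\alpha_i,\alpha_j)e_j,\quad [h_i,f_j]=-(\alpha_i,\alpha_j)f_j,\tag{1a}$$
$$[\![e_i,f_j]\!]=\delta_{ij}[h_i],\tag{1b}$$
*the Serre relations*
$$[e_i,e_j]=0,\qquad |i-j|>1,\tag{2a}$$
$$e_m^2=0,\tag{2b}$$
$$e_i^2e_{i\pm1}-[2]\,e_ie_{i\pm1}e_i+e_{i\pm1}e_i^2=0,\qquad i\ne m,N,\tag{2c}$$
$$\{[e_m,e_{m-1}]_q,[e_m,e_{m+1}]_{\bar q}\}=0,\tag{2d}$$
$$[e_N,[e_N,[e_N,e_{N-1}]_{\bar q}]]_q=0,\tag{2e}$$
*and the relations (2) with $f$ in place of $e$.*

Topological freeness over $\mathbf C[[h]]$ is part of the definition of $U$ in Ref. 1 (see Refs. 12 and 13 for the construction), and we take it in the same way. It is not used in proving the equivalence of the two presentations.

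**Definition 2.** *The superalgebra $G$ has even generators $H_i$ and generators $a_i^\pm$ of parity $p_i$. For $\xi,\eta=\pm1$ they obey*
$$[H_i,H_j]=0,\qquad [H_i,a_j^\pm]=\pm\sigma_i\delta_{ij}a_j^\pm,\tag{3a}$$
$$[\![a_i^-,a_i^+]\!]=-2[H_i],\tag{3b}$$
$$[[a_{N-1}^\eta,a_N^\eta],a_N^\eta]_{\bar q}=0,\tag{3c}$$
$$[\![[\![a_i^\eta,a_{i+\xi}^{-\eta}]\!],a_j^\eta]\!]_{q^{-\xi\sigma_i\delta_{ij}}}=2\eta^{p_j}\delta_{j,i+\xi}L_j^{-\xi\eta}a_i^\eta .\tag{3d}$$

These are Eqs. (30) of Ref. 1. We rescale the generators:
$$E_i=\sigma_{i+1}e_i,\qquad F_i=-f_i,\qquad x_i=a_i^-/\sqrt2,\qquad y_i=a_i^+/\sqrt2 .$$
The Serre relations keep their form, and (1b) becomes
$$[\![E_i,F_j]\!]=-\sigma_{i+1}\delta_{ij}[h_i].\tag{4}$$

In $U$ define $H_i=h_i+\dots+h_N$, $x_N=E_N$, $y_N=F_N$ and
$$x_i=[E_i,x_{i+1}]_{q_i},\qquad y_i=[y_{i+1},F_i]_{\bar q_i}\qquad(i<N).\tag{5}$$
In $G$ define $h_i=H_i-H_{i+1}$, $E_N=x_N$, $F_N=y_N$ and
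$$E_i=\sigma_{i+1}\bar L_{i+1}[\![x_i,y_{i+1}]\!],\qquad F_i=\sigma_{i+1}[\![x_{i+1},y_i]\!]L_{i+1}\qquad(i<N).\tag{6}$$
These are Eqs. (13) and (29) of Ref. 1.

In both algebras $E_i,F_i,x_i,y_i$ have weights $\alpha_i,-\alpha_i,\varepsilon_i,-\varepsilon_i$, so (1a) and (3a) hold in both. Most signs below disappear because $\alpha_m$ is the only odd simple root, and because $\alpha_i$ and $\varepsilon_j$ are never both odd when $j>i$.

Each algebra has a continuous $\mathbf C$-linear involution $\omega$ with
$$\omega(uv)=\omega(v)\omega(u),\quad \omega(q)=\bar q,\quad \omega(H_i)=H_i,\quad \omega(E_i)=F_i,\quad \omega(x_i)=y_i .$$
Define it on the generators, with $\omega(h)=-h$. If $t$ is a power of $q$, then
$$\omega[\![u,v]\!]_t=[\![\omega v,\omega u]\!]_{\bar t}=-(-1)^{\deg u\deg v}\,\bar t\,[\![\omega u,\omega v]\!]_t .$$
So $\omega$ preserves (1), (3a) and (3b). Up to invertible factors, it exchanges the $e$- and $f$-Serre relations, and the cases $\eta=\pm1$ of (3c) and (3d). In (3d) with $j=i+\xi$, the two brackets produce the sign $(-1)^{p_j}$, which turns $\eta^{p_j}$ into $(-\eta)^{p_j}$. Finally, $\omega$ exchanges the two formulas in (5), and the two in (6).

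Write $D_iu=\langle E_i,u\rangle$. For $i<N$ and $j\le N$ consider the *mixed relations*
$$[\![x_j,y_j]\!]=-[H_j],\tag{A$_j$}$$
$$[\![E_i,y_j]\!]=-\delta_{ij}k_iy_{i+1},\tag{B$_{ij}$}$$
$$D_ix_j=\delta_{i+1,j}x_i .\tag{C$_{ij}$}$$
Relation (A) is (3b), and (C$_{i,i+1}$) is the first formula in (5).

Moreover, *whenever (6) holds, (3d) is equivalent to (B) and (C).* Indeed, (6) gives $[\![x_i,y_{i+1}]\!]=\sigma_{i+1}L_{i+1}E_i$ and $[\![y_{i+1},x_i]\!]=-L_{i+1}E_i$. Take (3d) with $(\xi,\eta)=(+,-)$, and then with $(\xi,\eta)=(-,+)$ and $i+1$ in place of $i$. These read
$$[\![L_{i+1}E_i,x_j]\!]_{q^{(\varepsilon_i,\varepsilon_j)}}=\delta_{i+1,j}L_{i+1}x_i,\qquad -[\![L_{i+1}E_i,y_j]\!]_{q^{-(\varepsilon_{i+1},\varepsilon_j)}}=\delta_{ij}L_iy_{i+1}.$$
Moving $L_{i+1}$ to the left and cancelling it gives (C$_{ij}$) and (B$_{ij}$). The other two choices of $(\xi,\eta)$ are the $\omega$-images of these.

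Propositions 1–3 hold in either algebra.

**Proposition 1.** *Assume* (A$_j$)*. If $u$ has weight $\mu$ and $[\![u,y_j]\!]=0$, then*
$$[\![\langle u,x_j\rangle,y_j]\!]=[(\mu,\varepsilon_j)]\,L_ju .\tag{7}$$
*In particular, if $(\mu,\varepsilon_j)=\pm1$ or $\pm2$, then $u=0$ if and only if $\langle u,x_j\rangle=0$.*

*Proof.* Since $x_j$ and $y_j$ have the same parity, the Leibniz rule turns the left side into $u[\![x_j,y_j]\!]-q^{(\mu,\varepsilon_j)}[\![x_j,y_j]\!]u$. Apply (A$_j$) and *Id(1)*. ∎

**Proposition 2.** *Assume* (A)*,* (B)*, and* (C$_{ij}$) *for $j>i$. Then (2a) holds. The relations (2b)–(2d) are together equivalent to the relations* (C$_{ij}$) *with $j\le i$, and (2e) is equivalent to (3c) with $\eta=-1$.*

*Proof.*

1\. Put $R_lu=\langle u,x_{l+1}\rangle$ for $l<N$, and $R_Nu=u$. Then
$$R_lE_l=x_l,\qquad R_lD_i=D_iR_l\quad(i<l).\tag{8}$$
For $l=N$ this is trivial. For $l<N$ it follows from the assumed part of (C) and *Id(3)*.

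Let $S$ be a multihomogeneous polynomial in $E_1,\dots,E_l$ of degree $d=1$ or $2$ in $E_l$. Then
$$S=0\iff R_lS=0.\tag{9}$$
For $l<N$ this is Proposition 1: by (B), $S$ supercommutes with $y_{l+1}$, and its weight pairs with $\varepsilon_{l+1}$ to give $\pm d$.

2\. We apply (9) to the following polynomials.

| Relation | $S$ | $l$ | $R_lS$ |
|---|---|---|---|
| (2a), $j\ge i+2$ | $D_iE_j$ | $j$ | $D_ix_j$ |
| (2b) | $E_m^2$ | $m$ | $D_mx_m$ |
| (2c), upper sign | $D_i^2E_{i+1}$ | $i+1$ | $D_ix_i$ |
| (2d) | $D_mD_{m-1}D_mE_{m+1}$ | $m+1$ | $D_mx_{m-1}$ |
| (2c), lower sign | $E_i^2E_{i-1}-[2]E_iE_{i-1}E_i+E_{i-1}E_i^2$ | $i$ | $-[2]D_ix_{i-1}$, if $D_ix_i=0$ |

The last column of rows 1, 3 and 4 is immediate from (8) and $D_rx_{r+1}=x_r$. In row 2, *Id(2)* gives $R_m(E_m^2)=E_mx_m+qx_mE_m=D_mx_m$.

For row 5 write $E=E_i$, $E'=E_{i-1}$ and $t=q_i=q_{i-1}$. Then $R_iE=x_i$, $R_iE'=0$ and $x_{i-1}=[E',x_i]_t$. The condition $D_ix_i=0$ says $x_iE=tEx_i$. By *Id(2)*,
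$$R_i(E^2)=Ex_i+tx_iE=[2]tEx_i=[2]x_iE,\qquad R_i(EE'E)=EE'x_i+tx_iE'E.$$
Therefore
$$R_iS=[2]\bigl(tEx_iE'-EE'x_i-tx_iE'E+E'x_iE\bigr)=-[2]\,[E,x_{i-1}]=-[2]D_ix_{i-1}.$$

In each row except the fourth, $S$ is the left side of the stated relation, written in the $E_i$. The same is true in row 4 once (2a) and (2b) hold. To see this, put $a,b,c=E_{m-1},E_m,E_{m+1}$, so that $ac=ca$ and $b^2=0$. Then
$$S=\{b,\ abc-q\,acb-\bar q\,bca+cba\}=abcb+babc+bcba+cbab-[2]\,bacb,$$
and $\{[b,a]_q,[b,c]_{\bar q}\}$ has the same expansion.

3\. Row 1 proves (2a). Rows 2 and 3 show that (2b) and the upper case of (2c) are together equivalent to $D_ix_i=0$ for all $i<N$. When these hold, rows 4 and 5 show that (2d) and the lower case of (2c) are together equivalent to $D_ix_{i-1}=0$ for $1<i<N$.

The remaining relations $D_ix_j=0$, with $j<i-1$, then follow from *Id(2)*. Indeed, $x_j$ is a polynomial in $x_{i-1},E_j,\dots,E_{i-2}$, and $D_i$ kills each of these.

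4\. Since $x_N=E_N$ and $x_{N-1}=-q[E_N,E_{N-1}]_{\bar q}$, we have
$$[[x_{N-1},x_N],x_N]_{\bar q}=-[E_N,[E_N,[E_N,E_{N-1}]_{\bar q}]]_q .$$
This proves the last assertion. ∎

**Proposition 3.** *Let $i,j<N$. Assume* (B$_{ij}$)*,* (C$_{i,j+1}$) *and the formula (6) for $F_j$. If $i\ne j$, then (4) holds. If $i=j$ and* (A$_{i+1}$) *holds, then (4) is equivalent to* (A$_i$)*.*

*Proof.* We have $\sigma_{j+1}F_j=[\![x_{j+1}L_{j+1},y_j]\!]$ and $[\![E_i,x_{j+1}L_{j+1}]\!]=(D_ix_{j+1})L_{j+1}$. The Leibniz rule gives
$$\sigma_{j+1}[\![E_i,F_j]\!]=[\![(D_ix_{j+1})L_{j+1},y_j]\!]+(-1)^{p(\alpha_i)p_{j+1}}[\![x_{j+1}L_{j+1},[\![E_i,y_j]\!]]\!].$$
For $i\ne j$ both terms vanish. For $i=j$ the sign is $+$, and we obtain
$$\sigma_{i+1}[\![E_i,F_i]\!]=[\![x_i,y_i]\!]L_{i+1}-L_i[\![x_{i+1},y_{i+1}]\!].$$
Add $[h_i]=[H_i]L_{i+1}-L_i[H_{i+1}]$, which is *Id(1)*, and use (A$_{i+1}$). The result is
$$\sigma_{i+1}[\![E_i,F_i]\!]+[h_i]=\bigl([\![x_i,y_i]\!]+[H_i]\bigr)L_{i+1}.\qquad ∎$$

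**Proposition 4.** *In $U$, the elements (5) satisfy (3) and (6).*

*Proof.*

1\. Relation (C$_{i,i+1}$) holds by definition. For $j>i+1$, the element $x_j$ is a polynomial in $E_j,\dots,E_N$, so (2a) gives (C$_{ij}$).

2\. For $j>i$, the element $y_j$ is a polynomial in $F_j,\dots,F_N$, so (4) gives (B$_{ij}$). For $j=i$, Eqs. (4), (5) and *Id(1)* give
$$[\![E_i,y_i]\!]=-\sigma_{i+1}\bigl(y_{i+1}[h_i]-\bar q_i[h_i]y_{i+1}\bigr)=-k_iy_{i+1}.$$
For $j=i-1$ it follows that
$$[\![E_i,y_{i-1}]\!]=-[k_iy_{i+1},F_{i-1}]_{\bar q_{i-1}}=-k_i[y_{i+1},F_{i-1}]=0,$$
because $F_{i-1}$ commutes with $F_{i+1},\dots,F_N$. For $j<i-1$, the element $y_j$ is a polynomial in $y_{i-1},F_j,\dots,F_{i-2}$, all of which supercommute with $E_i$. This proves (B).

3\. We prove (A) and (6) by descending induction. Relation (A$_N$) is a case of (4). Suppose (A$_{i+1}$) holds. Eq. (7) with $u=E_i$ and $j=i+1$ is the formula (6) for $E_i$, and $\omega$ gives the formula for $F_i$. Proposition 3 then gives (A$_i$).

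4\. Proposition 2 now gives the rest of (C), and (3c) for $\eta=-1$. The case $\eta=+1$ follows by $\omega$. Finally, (A) is (3b), while (B), (C) and (6) give (3d). ∎

## 3. From the Green relations back to the Chevalley relations

The converse needs no further computation.

**Proposition 5.** *In $G$, the elements (6) satisfy all relations of Definition 1, as well as (5).*

*Proof.* In $G$, Eq. (6) holds by definition, so (A), (B) and (C) hold. Relation (C$_{i,i+1}$) and its $\omega$-image are (5). Proposition 2 gives the $e$-Serre relations, and $\omega$ gives the $f$-Serre relations.

Proposition 3 gives (4) for $i,j<N$. For $i<j=N$, Eq. (4) is (B$_{iN}$), and for $j<i=N$ it is the $\omega$-image of (B$_{jN}$). For $i=j=N$ it is (A$_N$). ∎

We can now state the result.

**Theorem** (Palev$^{1}$)**.** *For all $m,n\ge1$, the formulas (5) and (6) define mutually inverse isomorphisms between $G$ and $U$. Thus the topologically free $\mathbf C[[h]]$-module $U_q[osp(2n+1/2m)]$ is the unital algebra with generators $H_i,a_i^\pm$, $i=1,\dots,N$, and relations (3). The $a_i^\pm$ are $m$ pairs of deformed parabosons ($i\le m$) and $n$ pairs of deformed parafermions ($i>m$).*

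*Proof.* Propositions 4 and 5 give continuous even homomorphisms $\varphi:G\to U$ and $\psi:U\to G$. Each sends a generator to the element of the same name. Since (6) holds in $U$, the map $\varphi\psi$ fixes $h_i,E_i,F_i$. Since (5) holds in $G$, the map $\psi\varphi$ fixes $H_i,x_i,y_i$. Hence the two maps are mutually inverse. ∎

The only nonconstant scalars inverted in the argument were $q$ and $[2]$, apart from the denominator in $[z]$. If $k_i^{\pm1}$ and $L_i^{\pm1}$ are taken as the Cartan generators, with weights read as a grading, the same proof works over $\mathbf C[q,\bar q,(q^2-\bar q^2)^{-1}]$. By specialization, the two presentations are equivalent for every nonzero complex $q$ with $q^4\ne1$.

## References

1. T.D. Palev, *A q-deformation of the parastatistics and an alternative to the Chevalley description of $U_q[osp(2n+1/2m)]$*, q-alg/9709003; announced in q-alg/9607030.
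2. H.S. Green, Phys. Rev. **90**, 270 (1953).
3. S. Kamefuchi and Y. Takahashi, Nucl. Phys. **36**, 177 (1962).
4. C. Ryan and E.C.G. Sudarshan, Nucl. Phys. **47**, 207 (1963).
5. A.Ch. Ganchev and T.D. Palev, J. Math. Phys. **21**, 797 (1980).
6. T.D. Palev, J. Math. Phys. **23**, 1100 (1982).
7. T.D. Palev, Lett. Math. Phys. **31**, 151 (1994) and hep-th/9311163.
8. T.D. Palev, J. Phys. A: Math. Gen. **26**, L1111 (1993) and hep-th/9306016.
9. L.K. Hadjiivanov, J. Math. Phys. **34**, 5476 (1993).
10. T.D. Palev and J. Van der Jeugt, J. Phys. A: Math. Gen. **28**, 2605 (1995) and q-alg/9501020.
11. B. Aneva and T. Popov, *Hopf structure and Green ansatz of deformed parastatistics algebras*, math-ph/0412016.
12. S.M. Khoroshkin and V.N. Tolstoy, Commun. Math. Phys. **141**, 599 (1991).
13. H. Yamane, Publ. RIMS Kyoto Univ. **30**, 15 (1994).
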